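\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Xc}{\mathcal X}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
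\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Generalized derivations with closed range]
{Generalized derivations with closed range\\ on symmetrically normed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of bounded Hilbert space operators $a,b$ for which the
map $x\mapsto ax-xb$ has closed range. The answer is the same on the space of
all bounded operators and on every symmetrically normed ideal, and it consists
of two conditions. The first is local: if $(a-\lambda)^k$ has non-closed range,
then $(b-\lambda)^k$ has closed range and $b$ has no Jordan block of size $k$
at $\lambda$, and likewise with $a$ and $b$ interchanged. The second is global:
after algebraic direct summands are removed, $a$ and $b$ have finite triangular
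forms whose diagonal blocks satisfy one-sided spectral disjointness conditions.
When the range is closed, a single absolutely convergent series
$x=\sum u_nyv_n$ solves $ax-xb=y$ for all $y$ in the range. In particular, the
kernel and the range are then complemented in every ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operator equation $ax-xb=y$ has a long history, for which we refer to
Rosenblum \cite{Ro56} and to the survey \cite{BhRo97}. For $a\in\Bc(\Hc)$ and
$b\in\Bc(\Kc)$ it is governed by the \emph{generalized derivation}
$$\delta_{a,b}\colon\Bc(\Kc,\Hc)\to\Bc(\Kc,\Hc),\qquad \delta_{a,b}(x):=ax-xb.$$
This map has closed range exactly when the distance from any $x$ to the
intertwining operators is at most a constant times $\|ax-xb\|$. The purpose of
this paper is to decide when that happens, with no assumption on $a$ or $b$.

The problem goes back to the 1970s. Davis and Rosenthal \cite{DaRo74}
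characterized the pairs for which $\delta_{a,b}$ is surjective or bounded below.
Fialkow treated the corresponding questions on norm ideals \cite{Fi79} and
described the semi-Fredholm case \cite{Fi81}. Closed range was characterized by
Anderson and Foia\c s \cite{AnFo75} when both operators are normal, and by
Apostol \cite{Ap76} when $a=b$. The closed range problem for general pairs was
taken up in \cite{Fi80}, where it is solved for several special classes; see
also the survey \cite{Fi92}. More recently, Belti\c t\u a and Larotonda
\cite{BL21} studied the derivation of one normal operator between symmetrically
normed ideals, where it arises as the tangent map of a unitary orbit. To the
best of our knowledge, no criterion covering all pairs has been available, on
$\Bc(\Kc,\Hc)$ or on any other ideal.

Specifically, we consider the following properties of a pair $(a,b)$:
\begin{enumerate}
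\item $\delta_{a,b}$ has closed range on some symmetrically normed ideal
(possibly that of all bounded operators);
\item $\delta_{a,b}$ has closed range on every symmetrically normed ideal;
\item there are operators $u_n,v_n$ with $\sum\|u_n\|\|v_n\|<\infty$ such that
$x=\sum u_nyv_n$ solves $ax-xb=y$ whenever this equation has a bounded solution.
\end{enumerate}
We prove that each of them is equivalent to the conjunction of two conditions
(Theorem~\ref{main}). The first compares the powers of $a-\lambda$ and
$b-\lambda$, one exponent and one point $\lambda$ at a time. The second asks
that, up to algebraic summands, the diagonal blocks of suitable finite
triangular forms of $a$ and $b$ can be put in one list, in which the right
spectrum of each block misses the left spectrum of every later block of the
other operator. The precise formulations are in Definition~\ref{conditions}.

Our starting point is the method of \cite[Lemma 3.4, Th.~3.5, Lemma 3.6]{BL21},
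which builds on \cite{AnLa10} and \cite{Vo76}. There the open mapping estimate
is tested on operators of small rank made of eigenvectors, on which all ideal
norms are comparable. Bounded solutions are carried by weak compactness to a
limit operator that has eigenvectors, and a compact operator in a commutant is
used to produce a finite-rank spectral projection. In Section~\ref{sec:local} we
apply these ideas to two unrelated operators. The new point is that the limits
for $a$ and for $b$ can then be taken in either order, and the two orders
together produce a contradiction (Lemma~\ref{order}). This gives the local
condition and shows that at every point one of the operators is of Kato type
(Theorem~\ref{local}).

In Section~\ref{sec:global} we construct the triangular forms, by removing
invariant subspaces from $a$ and $b$ in turn. The process stops because at every
step a lower bound for the diameters of the relevant spectra grows by a fixed
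amount (Theorem~\ref{global}). In Section~\ref{sec:main} we construct the
solution formula and prove the main theorem. We also show that the criterion
becomes purely local when $\spec(a)\cap\spec(b)$ has empty interior
(Corollary~\ref{thin}), and that these local conditions do not suffice in
general (Example~\ref{nonlocal}).

\section{Basic definitions and background}

\begin{notation}
Hilbert spaces are complex and, except for the ultrapowers in
Lemma~\ref{order}, separable. They may be finite-dimensional or zero. We write
$\xi\otimes\overline\eta:=\langle\cdot,\eta\rangle\xi$. The finite-rank
operators are denoted by $\Fc$ and the trace norm by $\|\cdot\|_1$.

The sets of $\lambda$ for which $t-\lambda$ is not invertible, not bounded
below, or not surjective are denoted by $\spec(t)$, $\spec_l(t)$, and
$\spec_r(t)$, respectively. They are empty if $t$ acts on the zero space. One
always has $\partial\spec(t)\subseteq\spec_l(t)$.

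Invariant subspaces are closed, and quotients are identified with orthogonal
complements. If $t_1$ is the restriction of $t$ to an invariant subspace and
$t_2$ is induced on the quotient, then
\begin{equation}\label{incl}
\begin{gathered}
\spec(t)\subseteq\spec(t_1)\cup\spec(t_2),\qquad
\spec_l(t_2)\subseteq\spec_l(t)\cup\spec(t_1),\\
\spec_l(t_1)\subseteq\spec_l(t)\subseteq\spec_l(t_1)\cup\spec_l(t_2).
\end{gathered}
\end{equation}
A \emph{triangular form} of $t$ is a finite increasing chain of invariant
subspaces from $\{0\}$ to the whole space, repetitions being allowed. Its
\emph{blocks} are the operators induced on the successive quotients, in that
order.
\end{notation}

\begin{definition}[ideals]
A \emph{symmetrically normed ideal} is a nonzero two-sided ideal
$\Jc\subseteq\Bc(\ell^2)$ with a complete norm such that
$\|uxv\|_\Jc\le\|u\|\|x\|_\Jc\|v\|$ and rank-one projections have norm~$1$.
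The case $\Jc=\Bc(\ell^2)$ is included. Isometric embeddings of $\Hc$ and $\Kc$
into $\ell^2$ define a Banach space $\Jc(\Kc,\Hc)$, which is independent of the
embeddings. One has $\|x\|\le\|x\|_\Jc=\|x^*\|_\Jc\le\|x\|_1$.
The pair $(a,b)$ is called \emph{$\Jc$-closed} if $\delta_{a,b}$ has closed
range as an operator on $\Jc(\Kc,\Hc)$.
\end{definition}

\begin{definition}[split pairs]
Let $\Ec$ be the class of maps between spaces of operators that have the form
$y\mapsto\sum_nu_nyv_n$ with $\sum_n\|u_n\|\|v_n\|<\infty$. This class is closed
under sums and compositions, and its members act boundedly on every
symmetrically normed ideal. The pair $(a,b)$ is called \emph{split} if
$\delta_{a,b}G\delta_{a,b}=\delta_{a,b}$ for some $G\in\Ec$.
\end{definition}

\begin{remark}[elementary reductions]\label{reductions}
Being $\Jc$-closed and being split are both invariant under similarities of $a$
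and of $b$, under $(a,b)\mapsto(a-\lambda,b-\lambda)$, and under
$(a,b)\mapsto(b^*,a^*)$. For finite direct sums, either property holds for
$(\bigoplus a_i,\bigoplus b_j)$ if and only if it holds for all $(a_i,b_j)$.

Let $T$ be a Banach space operator with closed range and with an invariant
subspace $\Xc_1$. Denote its restriction by $T_1$ and the quotient operator by
$T_2$. If $T_1$ is surjective, then $\Ran T_2=(\Ran T)/\Xc_1$ is closed. If
$T_2$ is injective, then $\Ran T_1=\Xc_1\cap\Ran T$ is closed.
\end{remark}

We need the sufficiency part of the Davis--Rosenthal theorem in the following
form.

\begin{lemma}\label{DR}
If $\spec_r(a)\cap\spec_l(b)=\emptyset$, then $\delta_{a,b}$ has a right inverse
in $\Ec$. If $\spec_l(a)\cap\spec_r(b)=\emptyset$, then it has a left inverse in
$\Ec$.
\end{lemma}

\begin{proof}
Let $z,w$ be commuting elements of a unital Banach algebra. By Harte's spectral
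mapping theorem \cite{Ha72}, $z-w$ is right (respectively, left) invertible if
the right (respectively, left) spectra of $z$ and $w$ are disjoint. Apply this
to $a\otimes\1$ and $\1\otimes b$ in the projective tensor product
$\Bc(\Hc)\widehat\otimes\Bc(\Kc)^{\rm op}$, and let $u\otimes v$ act by
$x\mapsto uxv$.
\end{proof}

\begin{definition}[regular exponents]
For $t\in\Bc(\Hc)$ and $k\ge0$ put $N_k(t):=\Ker t\cap\Ran t^k$. An integer
$k\ge1$ is \emph{regular for $t$} if
$$\Ran t^k\text{ is closed}\quad\text{and}\quad N_{k-1}(t)=N_k(t).$$
For a matrix this says that there is no nilpotent Jordan block of size~$k$. The
operator $t$ is \emph{semi-regular} if every $k\ge1$ is regular for it, and
\emph{of Kato type} if every sufficiently large $k$ is. We write
$\spec_\gamma(t)$ for the set of $\lambda$ such that $t-\lambda$ is not
semi-regular.
\end{definition}

Since $N_{k-1}(t)=t^{k-1}\Ker t^k$, the integer $k$ is regular if and only if
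$\Ran t^k$ is closed and $t^{k-1}\Ker t^k\perp\Ker t^{*k}$. Thus $t$ and $t^*$
have the same regular exponents. An exponent is regular for a finite direct sum
exactly when it is regular for each summand. Also
$\spec_\gamma(t)\subseteq\spec_l(t)\cap\spec_r(t)$.

The next two lemmas belong to the standard theory of these operators (compare
\cite{Ka58,Ap85,Mu07}). We include the short proofs.

\begin{lemma}\label{next}
If $k$ is regular for $t$, then $\Ran t^{k+1}$ is closed.
\end{lemma}

\begin{proof}
Choose a bounded $s$ with $t^kst^k=t^k$. Regularity gives
$(\1-t^ks)t^{k-1}(\1-st^k)=0$. Multiplying by $t$ on both sides and expanding,
we get $t^{k+1}(st^{k-1}s)t^{k+1}=t^{k+1}$.
\end{proof}

\begin{lemma}\label{core}
For $\Omega\subseteq\CC\setminus\spec_\gamma(t)$ put
$$\Hc_\Omega(t):=\bigcap_{\lambda\in\Omega}\bigcap_{k\ge1}\Ran(t-\lambda)^k.$$
This is an invariant subspace. For every $\lambda\in\Omega$, the operator
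$t-\lambda$ is surjective on $\Hc_\Omega(t)$ and bounded below on
$\Hc/\Hc_\Omega(t)$. Moreover, $\spec_\gamma(t)$ is compact.
\end{lemma}

\begin{proof}
Let $\lambda\in\Omega$ and $(t-\lambda)\xi\in\Hc_\Omega(t)$. Then
$\xi\in\Ran(t-\lambda)^k+\Ker(t-\lambda)=\Ran(t-\lambda)^k$ for all $k$. For
$\lambda'\in\Omega\setminus\{\lambda\}$ we also have
$\xi\in\Ran(t-\lambda')^k$, because the polynomials $z-\lambda$ and
$(z-\lambda')^k$ are coprime. Hence $\xi\in\Hc_\Omega(t)$. As $\Ran(t-\lambda)$
is closed and contains $\Hc_\Omega(t)$, both assertions on $t-\lambda$ follow.

Take now $\Omega=\{\lambda\}$. Both assertions persist for $t-\lambda'$, and for
its powers, when $\lambda'$ is near $\lambda$. They imply that
$\Ran(t-\lambda')^k$ is closed and that
$\Ker(t-\lambda')\subseteq\Hc_\Omega(t)\subseteq\Ran(t-\lambda')^k$. So the
bounded set $\spec_\gamma(t)$ is closed.
\end{proof}

\begin{remark}[Kato decomposition]\label{kato}
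We use the following theorem of Labrousse \cite{La80} on Hilbert space
operators. Suppose that, for all large $k$, the space $N_k(t)$ is closed and
independent of $k$, and $\Ran t+\Ker t^k$ is closed. Then $t$ is similar to the
direct sum of a nilpotent operator and a semi-regular operator. This applies to
every operator of Kato type, since $\Ran t+\Ker t^k$ is the inverse image of
$\Ran t^{k+1}$ under $t^k$.
\end{remark}

\begin{lemma}\label{summands}
Assume that for every $\lambda\in\CC$ one of $a-\lambda$ and $b-\lambda$ is of
Kato type. Then $a$ and $b$ are similar to $a_0\oplus a'$ and $b_0\oplus b'$,
where $a_0,b_0$ are algebraic and
$\spec_\gamma(a')\cap\spec_\gamma(b')=\emptyset$.
\end{lemma}

\begin{proof}
If $t-\lambda$ is of Kato type, then a punctured neighborhood of $\lambda$
misses $\spec_\gamma(t)$, by Remark~\ref{kato} and Lemma~\ref{core}. So the
compact set $\spec_\gamma(a)\cap\spec_\gamma(b)$ is finite. At each of its
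points in turn, remove the nilpotent summand of an operator that is of Kato type
there. Passing to a summand preserves Kato type and does not enlarge
$\spec_\gamma$.
\end{proof}

\begin{definition}[the two conditions]\label{conditions}
The pair $(a,b)$ is \emph{matched at $\lambda\in\CC$} if for every $k\ge1$
\begin{align*}
\Ran(a-\lambda)^k\text{ is not closed}&\implies k\text{ is regular for }b-\lambda,\\
\Ran(b-\lambda)^k\text{ is not closed}&\implies k\text{ is regular for }a-\lambda.
\end{align*}
It is \emph{interlaced} if $a$ and $b$ have triangular forms with blocks
$a_1,\dots,a_n$ and $b_1,\dots,b_n$ such that
$$\spec_r(a_i)\cap\spec_l(b_j)=\emptyset\ \ (i\le j),\qquad
\spec_l(a_i)\cap\spec_r(b_j)=\emptyset\ \ (i>j).$$
Blocks on the zero space are allowed, so the following is equivalent. The blocks
of $a$ and $b$ can be merged into one list, keeping the order within each
operator, so that $\spec_r(c)\cap\spec_l(c')=\emptyset$ whenever $c$ precedes
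$c'$ and they come from different operators. We call this an \emph{interlacing
list}. The notion is symmetric in $a$ and $b$. Taking adjoints and reversing the
order turns an interlacing list for $a,b$ into one for $a^*,b^*$.
\end{definition}

\section{Local consequences of a closed range}\label{sec:local}

In this section we show that a $\Jc$-closed pair is matched at every point and
satisfies the hypothesis of Lemma~\ref{summands} (Theorem~\ref{local}).
\emph{Throughout the section, $(a,b)$ is $\Jc$-closed.} By the open mapping
theorem we fix $C>0$ such that every $w\in\delta_{a,b}(\Jc)$ equals
$\delta_{a,b}(x)$ for some $x$ with $\|x\|_\Jc\le C\|w\|_\Jc$.

\subsection{Equations with a right-hand side of rank one}

For unit vectors $\xi\in\Hc$ and $\eta\in\Kc$ define
\begin{align*}
\rho(\xi,\eta)&:=\sup\{|\langle d\xi,\eta\rangle|\mid d\in\Bc(\Hc,\Kc),\ da=bd,\ \|d\|\le1\},\\
\rho'(\xi,\eta)&:=\sup\{|\langle d\eta,\xi\rangle|\mid d\in\Bc(\Kc,\Hc),\ db=ad,\ \|d\|\le1\}.
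\end{align*}
Let $s_N(x)$ be the distance from $x$ to the operators of rank less than $N$. By
the spectral theorem, it is the supremum of the numbers $c\ge0$ such that
$u^*xv=c\1$ for some contractions $u,v$ defined on $\CC^N$.

\begin{lemma}\label{solve}
There are sequences $(\alpha_N)_{N\ge1}$ and $(\beta_N)_{N\ge1}$, at least one
of which tends to $0$, such that the following hold for all unit vectors
$\xi,\eta$.
\begin{enumerate}[{\rm(i)}]
\item If $\varepsilon>\rho(\xi,\eta)$, there is $x$ with
$\|ax-xb-\xi\otimes\overline\eta\|\le\varepsilon$ and $s_N(x)\le\alpha_N$ for
all~$N$.
\item If $\varepsilon>\rho'(\xi,\eta)$, there is $y$ with
$\|by-ya-\eta\otimes\overline\xi\|\le\varepsilon$ and $s_N(y)\le\beta_N$ for
all~$N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(N)$ be the $\Jc$-norm of a projection of rank $N$. Put
$\alpha_N:=2C/\varphi(N)$ and $\beta_N:=2C\varphi(N)/N$. Since $\varphi$ is
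nondecreasing, one of these sequences tends to~$0$.

(i) In the trace duality, the annihilator of $\delta_{a,b}(\Fc)$ is
$\{d\mid da=bd\}$. Hence $\rho(\xi,\eta)$ is the trace-norm distance from
$\xi\otimes\overline\eta$ to $\delta_{a,b}(\Fc)$. Choose $x_0\in\Fc$ with
$\|\delta_{a,b}(x_0)-\xi\otimes\overline\eta\|_1\le\min\{\varepsilon,1\}$. Then
$\|\delta_{a,b}(x_0)\|_\Jc\le2$, so $\delta_{a,b}(x_0)=\delta_{a,b}(x)$ with
$\|x\|_\Jc\le2C$. The description of $s_N$ gives $s_N(x)\varphi(N)\le2C$.

(ii) In the same way, choose $y_0\in\Fc$ such that $z:=\delta_{b,a}(y_0)$
satisfies $\|z-\eta\otimes\overline\xi\|_1\le\min\{\varepsilon,1\}$. For
$x\in\Jc$ we have $\Tr(y_0\delta_{a,b}(x))=-\Tr(zx)$. So the functional
$w\mapsto\Tr(y_0w)$ has norm at most $2C$ on $\delta_{a,b}(\Jc)$. Extend it to
$\Jc(\Kc,\Hc)$ with the same bound. On $\Fc$ the extension has the form
$w\mapsto\Tr(yw)$ with $y\in\Bc(\Hc,\Kc)$. Testing on $\delta_{a,b}(\Fc)$ gives
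$\delta_{b,a}(y)=z$. Finally, if $u^*yv=c\1$ on $\CC^N$ with contractions $u,v$,
then $cN=\Tr(yvu^*)\le2C\varphi(N)$.
\end{proof}

\begin{lemma}\label{inrange}
If $d\xi=0$ for every bounded $d$ with $da=bd$, then
$\xi\in\overline{\Ran(a-\lambda)}$ for all $\lambda\in\spec_l(b)$. The same
holds with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
Let $\|\xi\|=1$ and $\varepsilon>0$. Choose a unit vector $\eta$ with
$\|(b-\lambda)\eta\|\le\varepsilon$. As $\rho(\xi,\eta)=0$, the operator $x$ of
Lemma~\ref{solve}(i) satisfies
$\|(a-\lambda)x\eta-\xi\|\le(1+\alpha_1)\varepsilon$. For the second assertion
use Lemma~\ref{solve}(ii).
\end{proof}

The next lemma is the main tool. The use of two iterated limits is borrowed from
the theory of stable Banach spaces \cite{KrMa81}.

\begin{lemma}\label{order}
There are no sequences of unit vectors $\xi_n\in\Hc$ and $\eta_m\in\Kc$ such
that $a\xi_n\to0$, $b\eta_m\to0$, and
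$$\lim_{n\to\infty}\rho(\xi_n,\eta_m)=0\ \text{ for all }m,\qquad
\lim_{m\to\infty}\rho'(\xi_n,\eta_m)=0\ \text{ for all }n.$$
\end{lemma}

\begin{proof}
Suppose such sequences exist. Apply Lemma~\ref{solve} to $\xi_n,\eta_m$, with
$\varepsilon$ exceeding $\rho$ (respectively, $\rho'$) by $1/(n+m)$, to obtain
$x_{nm}$ and $y_{nm}$. Fix a free ultrafilter $\omega$ on $\NN$. The operators
$a,b$ act on the ultrapowers $\Hc_\omega,\Kc_\omega$, and we keep the same
letters for them. The unit vectors $\xi:=(\xi_n)$ and $\eta:=(\eta_m)$ satisfy
$a\xi=0$ and $b\eta=0$. For $\xi'=(\xi'_n)\in\Hc_\omega$ and
$\eta'=(\eta'_m)\in\Kc_\omega$ set
$$\langle x\eta',\xi'\rangle:=\lim_{m\to\omega}\lim_{n\to\omega}\langle x_{nm}\eta'_m,\xi'_n\rangle,\qquad
\langle y\xi',\eta'\rangle:=\lim_{n\to\omega}\lim_{m\to\omega}\langle y_{nm}\xi'_n,\eta'_m\rangle.$$
These bounded sesquilinear forms define operators $x$ and $y$. The errors vanish
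in the indicated orders, so
\begin{equation}\label{two}
ax-xb=\xi\otimes\overline\eta,\qquad by-ya=\eta\otimes\overline\xi.
\end{equation}

Suppose $u^*xv=c\1$ with $c\ge0$ and contractions $u,v$ on $\CC^N$. Represent
$u,v$ by sequences of contractions $u_n,v_m$. The $N\times N$ matrices
$u_n^*x_{nm}v_m$ have iterated limit $c\1$, whence $c\le\alpha_N$. Thus
$s_N(x)\le\alpha_N$, and likewise $s_N(y)\le\beta_N$. Consequently one of $x,y$
is compact.

Put $d:=by$. The second equation in \eqref{two}, together with $b\eta=0$ and
$a\xi=0$, gives $bd=da$ and $d\xi=\eta$. The operator $w:=xd$ is compact, and
$$aw-wa=(\xi\otimes\overline\eta)d.$$
Since $a\xi=0$, it follows that $aw$ commutes with $a$ and that $aw\xi=\xi$. Let
$q$ be the Riesz idempotent of the compact operator $aw$ for the eigenvalue~$1$.
It has finite rank, commutes with $a$, and fixes $\xi$. Therefore
$$0=\Tr\big(a(qw)-(qw)a\big)=\Tr\big(q(\xi\otimes\overline\eta)d\big)
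=\langle d\xi,\eta\rangle=1,$$
which is absurd.
\end{proof}

\subsection{Comparison of the powers}

\begin{lemma}\label{block}
If $\Ran b^k$ is closed and $N_{k-1}(b)\ne N_k(b)$, then $\Ran a^k$ is closed.
\end{lemma}

\begin{proof}
Choose $\eta\in\Ker b^k$ with $b^{k-1}\eta\notin\Ran b^k$. The vectors
$\eta,\dots,b^{k-1}\eta$ are linearly independent modulo $\Ran b^k$, as one sees
by applying powers of $b$ to a linear relation. So there is
$\theta\perp\Ran b^k$ with $\langle b^{k-1}\eta,\theta\rangle=1$ and
$\langle b^j\eta,\theta\rangle=0$ for $j<k-1$. For $\xi\in\Hc$ the operator
$$x:=\sum_{j=0}^{k-1}a^j(\xi\otimes\overline\theta)b^{k-1-j}$$
satisfies $x\eta=\xi$ and $\delta_{a,b}(x)=a^k\xi\otimes\overline\theta$. Choose
$x'$ with $\delta_{a,b}(x')=\delta_{a,b}(x)$ and
$\|x'\|\le C\|a^k\xi\|\|\theta\|$. Then $a^k(x-x')\eta=(x-x')b^k\eta=0$. Hence
$\dist(\xi,\Ker a^k)\le C\|\theta\|\|\eta\|\|a^k\xi\|$ for all $\xi$.
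\end{proof}

\begin{lemma}\label{oneclosed}
For every $k\ge1$, one of $\Ran a^k$ and $\Ran b^k$ is closed.
\end{lemma}

\begin{proof}
Let $k$ be the least exponent for which this fails. One of the ranges for the
exponent $k-1$ is closed. Passing to $(b^*,a^*)$ if necessary, assume it is
$\Ran b^{k-1}$. If $\Ran a^{k-1}$ were not closed, then $k\ge2$, and $k-1$ would
be regular for $b$ by Lemma~\ref{block}. Then $\Ran b^k$ would be closed by
Lemma~\ref{next}. So both $\Hc':=\Ran a^{k-1}$ and $\Kc':=\Ran b^{k-1}$ are
closed.

The restrictions $a':=a|_{\Hc'}$ and $b':=b|_{\Kc'}$ have non-closed ranges.
Choose unit vectors $\xi_n\in\Hc'\ominus\Ker a'$ and
$\eta_m\in\Kc'\ominus\Ker b'$ with $a\xi_n\to0$ and $b\eta_m\to0$. Fix $m$ and
$\varepsilon>0$, and choose $\theta\in\Kc'$ with
$\|\eta_m-(b')^*\theta\|\le\varepsilon$. A contraction $d$ with $da=bd$ maps
$\Hc'$ into $\Kc'$, so
$$|\langle d\xi_n,\eta_m\rangle|\le\varepsilon+|\langle bd\xi_n,\theta\rangle|
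\le\varepsilon+\|a\xi_n\|\|\theta\|.$$
Thus $\lim_n\rho(\xi_n,\eta_m)=0$. In the same way
$\lim_m\rho'(\xi_n,\eta_m)=0$ for each $n$. This contradicts
Lemma~\ref{order}.
\end{proof}

\begin{theorem}\label{local}
A $\Jc$-closed pair $(a,b)$ is matched at every $\lambda\in\CC$. Moreover, for
every $\lambda\in\CC$ one of $a-\lambda$ and $b-\lambda$ is of Kato type.
\end{theorem}

\begin{proof}
We may take $\lambda=0$. The first assertion follows from Lemmas \ref{block} and
\ref{oneclosed}, applied to $(a,b)$ and to $(b^*,a^*)$. For the second, let $P$
be the set of $k$ for which both $\Ran a^k$ and $\Ran b^k$ are closed.

Suppose $P$ is finite, and let $k$ exceed all its elements. Say $\Ran a^k$ is
not closed. Then $k$ is regular for $b$, so $\Ran b^{k+1}$ is closed, and so
$\Ran a^{k+1}$ is not. By induction, $b$ is of Kato type.

Suppose $P$ is infinite. If the decreasing sequence $N_k(a)$ is eventually
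constant, then large $k\in P$ are regular for $a$. By Lemma~\ref{next}, $a$ is
then of Kato type. The same applies to $b$. In the remaining case there are
$k_1<k_2<\cdots$ in $P$ along which both sequences of closed subspaces decrease
strictly. Choose unit vectors
$$\xi_n\in N_{k_n}(a)\ominus N_{k_{n+1}}(a),\qquad
\eta_m\in N_{k_m}(b)\ominus N_{k_{m+1}}(b).$$
If $da=bd$, then $dN_k(a)\subseteq N_k(b)$. Hence $\rho(\xi_n,\eta_m)=0$ for
$n>m$. Likewise $\rho'(\xi_n,\eta_m)=0$ for $m>n$. So Lemma~\ref{order} excludes
this case.
\end{proof}

\section{Construction of triangular forms}\label{sec:global}

In this section we prove that a $\Jc$-closed pair with
$\spec_\gamma(a)\cap\spec_\gamma(b)=\emptyset$ is interlaced
(Theorem~\ref{global}). Most of the work concerns pairs with disjoint left
spectra. Progress is measured by
$$\mu(t):=\inf\{\diam\spec(t|_\Lc)\mid \Lc\ne\{0\}\text{ is an invariant subspace of }t\}.$$
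Thus $\mu(t)\le2\|t\|$, unless $t$ acts on the zero space, where
$\mu(t)=\infty$. We often use that the distance between disjoint nonempty
compact subsets of $\CC$ is attained at boundary points.

\begin{lemma}\label{shrink}
Assume $\dist(\spec_l(c),\spec_l(b))\ge\varepsilon>0$. If $dc=bd$ for some
bounded $d\ne0$, then $\diam\spec(c)\ge\mu(b)+2\varepsilon$.
\end{lemma}

\begin{proof}
Let $b_1$ be the restriction of $b$ to $\overline{\Ran d}$. Then $b_1-\lambda$
has dense range for $\lambda\notin\spec(c)$. Near a point of
$\partial\spec(c)\subseteq\spec_l(c)$ the operators $b_1-\lambda$ are bounded
below, hence invertible if $\lambda\notin\spec(c)$. A limit of invertible
operators that is bounded below is invertible. Therefore
$\spec(b_1)\cap\partial\spec(c)=\emptyset$.

It follows that $\spec(b_1)\setminus\spec(c)$ is open and closed in
$\spec(b_1)$. Let $q$ be its Riesz idempotent. The operator $qd$ intertwines
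operators with disjoint spectra, so $qd=0$ by Lemma~\ref{DR}, and $q=0$. Thus
$\spec(b_1)$ lies in the interior of $\spec(c)$. Its distance to
$\partial\spec(c)$ is at least $\varepsilon$, because
$\partial\spec(b_1)\subseteq\spec_l(b)$. So $\spec(c)$ contains the
$\varepsilon$-neighborhood of $\spec(b_1)$.
\end{proof}

\begin{lemma}\label{step}
Let $(a,b)$ be $\Jc$-closed, with
$\dist(\spec_l(a),\spec_l(b))\ge\varepsilon>0$. Then $a$ has a triangular form
with two blocks $a_1,a'$ such that:
\begin{enumerate}[{\rm(i)}]
\item $\spec(a_1)$ and $\spec_l(a')$ have distance at least $\varepsilon$ from
$\spec_l(b)$;
\item $(a',b)$ is $\Jc$-closed;
\item $\mu(a')\ge\mu(b)+2\varepsilon$.
\end{enumerate}
Likewise, $b$ has blocks $b_1,b'$ for which $(a,b')$ is $\Jc$-closed and
{\rm(i)}, {\rm(iii)} hold with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
Put $\Omega:=\spec_l(b)$, and use the invariant subspace $\Hc_\Omega(a)$ of
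Lemma~\ref{core}, which is $\Hc$ if $\Omega$ is empty.

(i) For $\lambda\in\Omega$ the operator $a_1-\lambda$ is surjective and bounded
below. So $\spec(a_1)$ misses $\Omega$, and its boundary lies in $\spec_l(a)$.
This gives the first estimate. The second follows from \eqref{incl}.

(ii) The operators with range in $\Hc_\Omega(a)$ form an invariant subspace of
$\delta_{a,b}$ in $\Jc(\Kc,\Hc)$. The restriction is $\delta_{a_1,b}$, which is
surjective by Lemma~\ref{DR}. The quotient operator is $\delta_{a',b}$. Now use
Remark~\ref{reductions}.

(iii) Let $\Lc$ be an invariant subspace of $a'$ with
$\diam\spec(a'|_\Lc)<\mu(b)+2\varepsilon$, and let $\lambda\in\Omega$. By
Lemma~\ref{shrink}, every $d$ with $da'=bd$ vanishes on $\Lc$. Since
$a'-\lambda$ is bounded below, Lemma~\ref{inrange} for the pair $(a',b)$ gives
$\Lc\subseteq\Ran(a'-\lambda)$. The inverse image of $\Lc$ under $a'-\lambda$ is
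then an invariant subspace on which $a'$ is similar to $a'|_\Lc$. Repeating the
argument, we get $\Lc\subseteq\Ran(a'-\lambda)^k$ for all $k$. So the inverse
image of $\Lc$ in $\Hc$ is contained in
$$\Ran(a-\lambda)^k+\Hc_\Omega(a)=\Ran(a-\lambda)^k$$
for all $k$ and all $\lambda\in\Omega$. It is therefore contained in
$\Hc_\Omega(a)$, which means that $\Lc=\{0\}$.

For $b$, the construction and the proofs of (i) and (iii) are the same, since
Lemma~\ref{inrange} is symmetric. For (ii), use the operators vanishing on the
space of $b_1$. The restriction of $\delta_{a,b}$ to them is $\delta_{a,b'}$,
and the quotient operator $\delta_{a,b_1}$ is injective by Lemma~\ref{DR}.
\end{proof}

\begin{proposition}\label{left}
If $(a,b)$ is $\Jc$-closed and $\spec_l(a)\cap\spec_l(b)=\emptyset$, then $a$
and $b$ have an interlacing list in which the left spectrum of each block is
contained in the left spectrum of the operator it comes from.
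\end{proposition}

\begin{proof}
We may assume that both spaces are nonzero. Let $\varepsilon>0$ be the distance
between the left spectra. Consider lists $c_1,\dots,c_n$ in which
$c_1,c_3,\dots$ are the blocks of a triangular form of $a$, and
$c_2,c_4,\dots$ are those of a triangular form of $b$. Let $t_j$ be the quotient
operator with blocks $c_j,c_{j+2},\dots$, so that $t_1=a$ and $t_2=b$. Call the
list \emph{admissible} if
\begin{equation}\label{adm}
\dist(\spec(c_i),\spec_l(t_{i+1}))\ge\varepsilon\qquad(1\le i<n).
\end{equation}
Apply Lemma~\ref{step} to the two operators in turn. The successive quotients
satisfy $\mu(t_{j+1})\ge\mu(t_j)+2\varepsilon$ for $j\ge2$, while their norms
stay bounded. So some $t_{n+1}$ acts on the zero space. Taking $c_n:=t_n$, we
obtain an admissible list.

Fix a grid of closed squares of side $\varepsilon/2$. Let $\nu(c)$ be the number
of squares meeting $\spec(c)$. Among the admissible lists of length $n$, choose
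one for which $(\nu(c_1),\dots,\nu(c_n))$ is lexicographically least. We claim
that
\begin{equation}\label{nested}
\spec(c_1)\subseteq\spec(c_2)\subseteq\dots\subseteq\spec(c_{n-1}).
\end{equation}

Suppose $\spec(c_i)\not\subseteq\spec(c_{i+1})$ for some $i\le n-2$. We have
$\partial\spec(c_{i+1})\subseteq\spec_l(t_{i+1})$. By \eqref{adm}, $c_i$
therefore has a Riesz decomposition into parts $e$ and $f$ with
$$\spec(e)\subseteq\spec(c_{i+1}),\qquad \spec(f)\ne\emptyset,\qquad
\dist(\spec(f),\spec(c_{i+1}))\ge\varepsilon.$$
Shrink the invariant subspace of $t_i$ that carries $c_i$ to the one that
carries $e$. This replaces $c_i$ by $e$. It adds an initial block similar to $f$
to both $c_{i+2}$ and $t_{i+2}$, and changes nothing else.

Condition \eqref{adm} clearly persists at $i$. It persists at $i+1$ by
\eqref{incl} and the last display. If $i+2<n$, it persists at $i+2$, because
$$\spec_l(t_{i+3})\subseteq\spec_l(t_{i+1})\cup\spec(c_{i+1})$$
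and both sets on the right have distance at least $\varepsilon$ from
$\spec(f)$. So the new list is admissible. No square meets both $\spec(e)$ and
$\spec(f)$, hence $\nu(e)<\nu(c_i)$. This contradiction proves \eqref{nested}.

By \eqref{adm} and \eqref{nested}, $\spec(c_i)$ misses $\spec_l(t_j)$ whenever
$i<j$. Since $\spec_l(c_j)\subseteq\spec_l(t_j)$, the list is interlacing. For
$j\ge3$ we also have
$\spec_l(t_j)\subseteq\spec_l(t_{j-2})\cup\spec(c_{j-2})$, and therefore
$\spec_l(t_j)\subseteq\spec_l(t_{j-2})$. This gives the assertion on the left
spectra.
\end{proof}

The general case reduces to Proposition~\ref{left} through a two-block form of
Apostol's triangular decomposition (compare \cite{Ap85}).

\begin{theorem}\label{global}
If $(a,b)$ is $\Jc$-closed and
$\spec_\gamma(a)\cap\spec_\gamma(b)=\emptyset$, then $(a,b)$ is interlaced.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{core} with $\Omega=\CC\setminus\spec_\gamma(a)$. It gives a
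triangular form of $a$ with blocks $a_r,a_l$ such that
$\spec_r(a_r)\cup\spec_l(a_l)\subseteq\spec_\gamma(a)$. Define $b_r,b_l$ in the
same way. By Lemma~\ref{DR}, $\delta_{a_r,b_l}$ is surjective on $\Jc$ and
$\delta_{a_l,b_r}$ is injective.

Write the elements of $\Jc(\Kc,\Hc)$ as $2\times2$ matrices. The strictly upper
triangular ones form a $\delta_{a,b}$-invariant subspace $\Xc_1$, and the upper
triangular ones form an invariant subspace $\Xc_2$. The operators induced on
$\Xc_1$, $\Xc_2/\Xc_1$, and $\Jc(\Kc,\Hc)/\Xc_2$ are
$$\delta_{a_r,b_l},\qquad \delta_{a_r,b_r}\oplus\delta_{a_l,b_l},\qquad
\delta_{a_l,b_r}.$$
By Remark~\ref{reductions}, both $(a_r,b_r)$ and $(a_l,b_l)$ are $\Jc$-closed.
So Proposition~\ref{left} applies to $(a_l,b_l)$ and to $(b_r^*,a_r^*)$.

Take adjoints in the list for $(b_r^*,a_r^*)$, reverse it, and append the list
for $(a_l,b_l)$. The blocks of $a_r$ have right spectrum in $\spec_\gamma(a)$,
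and the blocks of $a_l$ have left spectrum in $\spec_\gamma(a)$. The
corresponding facts hold for $b$. So the combined list is interlacing.
\end{proof}

\section{Generalized inverses and the closed range criterion}\label{sec:main}

In this section we show that the necessary conditions found above make the pair
split. We then state the main theorem and draw some consequences.

\subsection{Construction of generalized inverses}

\begin{proposition}\label{suff1}
Every interlaced pair is split.
\end{proposition}

\begin{proof}
Write $x=(x_{ij})$ as a matrix for the triangular forms of
Definition~\ref{conditions}. Then
$$\delta_{a,b}(x)_{ij}=\delta_{a_i,b_j}(x_{ij})+\sum_{p>i}a_{ip}x_{pj}-\sum_{q<j}x_{iq}b_{qj}.$$
The two sums involve only entries with a smaller value of $j-i$. So
$\delta_{a,b}$ is triangular, with diagonal entries $\delta_{a_i,b_j}$. Grouping
the entries with $i\le j$ and those with $i>j$, we write
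$$\delta_{a,b}=\begin{pmatrix}T_1&T_{12}\\0&T_2\end{pmatrix}.$$
By Lemma~\ref{DR}, the diagonal entries of $T_1$ have right inverses in $\Ec$.
Multiplying $T_1$ on the right by their direct sum gives the identity plus a
nilpotent map. So $T_1$ has a right inverse $R$, given by a map in $\Ec$.
Similarly $T_2$ has a left inverse $L$. Then
$$G:=\begin{pmatrix}R&-RT_{12}L\\0&L\end{pmatrix}$$
belongs to $\Ec$ and satisfies $\delta_{a,b}G\delta_{a,b}=\delta_{a,b}$.
\end{proof}

\begin{lemma}\label{descent}
Let $k\ge1$. Assume that $\Hc':=\Ran a^k$ and $\Kc':=\Ran b^k$ are closed, and
that $1,\dots,k-1$ are regular for $b$. If the pair of restrictions
$(a',b'):=(a|_{\Hc'},b|_{\Kc'})$ is split, then so is $(a,b)$.
\end{lemma}

\begin{proof}
The range of $b$ is closed. Put $\Lc:=\Kc\ominus\Ran b$. We first show that
\begin{equation}\label{free}
\Lc^k\oplus\Kc'\to\Kc,\qquad
(\theta_0,\dots,\theta_{k-1},\eta)\mapsto\sum_{j<k}b^j\theta_j+\eta,
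\end{equation}
is an isomorphism. It is onto because $\Kc=\Lc+b\Kc$. Regularity gives
$\Ker b\subseteq\Ran b^{k-1}$, and by induction on $j$ this gives
$\Ker b^j\subseteq\Ran b^{k-j}\subseteq\Ran b$ for $j<k$. Suppose a vector in
the kernel of \eqref{free} has a first nonzero coordinate $\theta_j$. Then
$b^j\theta_j\in\Ran b^{j+1}$, so $\theta_j\in\Ran b+\Ker b^j=\Ran b$, which is
impossible. Hence the map is injective.

For operators $f(x),g(x)$ depending linearly on $x\in\Bc(\Kc,\Hc)$, write
$f\equiv g$ if there is $\Phi\in\Ec$ with $f(x)-g(x)=\Phi(ax-xb)$ for all $x$.
This relation is preserved by sums and by maps in $\Ec$. Telescoping gives
$a^jx\equiv xb^j$ for all $j$. It suffices to construct $d\equiv x$ with
$ad=db$.

Choose bounded right inverses $r\colon\Hc'\to\Hc$ of $a^k$ and
$s\colon\Kc'\to\Kc$ of $b^k$. Let $x'\colon\Kc'\to\Hc'$ be the compression of
$x$. Since $x|_{\Kc'}=xb^ks\equiv a^kxs$, and the last operator has range in
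$\Hc'$, we get $x|_{\Kc'}\equiv x'$. It follows that
$\delta_{a',b'}(x')\equiv0$. If $G'\in\Ec$ is a generalized inverse of
$\delta_{a',b'}$, then
$$d':=x'-G'(\delta_{a',b'}(x'))$$
satisfies $a'd'=d'b'$ and $d'\equiv x|_{\Kc'}$.

Next put $d_0:=\big(x+r(d'b^k-a^kx)\big)|_\Lc$. Then $d_0\equiv x|_\Lc$ and
$a^kd_0=d'b^k|_\Lc$. Using \eqref{free}, define
$$d\Big(\sum_{j<k}b^j\theta_j+\eta\Big):=\sum_{j<k}a^jd_0\theta_j+d'\eta.$$
The identity $ad=db$ holds on $\Kc'$ and on $b^j\Lc$ for $j<k-1$ by
construction. It holds on $b^{k-1}\Lc$ because $a^kd_0=d'b^k|_\Lc$. Finally,
$db^j|_\Lc=a^jd_0\equiv xb^j|_\Lc$ for $j<k$, and
$d|_{\Kc'}\equiv x|_{\Kc'}$. Thus $d\equiv x$.
\end{proof}

\begin{proposition}\label{suff2}
If $(a,b)$ is matched at $0$ and one of the two operators is nilpotent, then
$(a,b)$ is split.
\end{proposition}

\begin{proof}
We use induction on the order $n$ of the nilpotent operator. For $n=0$ its space
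is zero and there is nothing to prove. If $n\ge1$, then $n$ is not regular for
that operator, so the $n$-th power of the other one has closed range. Hence
there is a least $k\in\{1,\dots,n\}$ for which both $\Ran a^k$ and $\Ran b^k$
are closed.

If $k>1$, we may assume that $\Ran a$ is not closed, passing to $(b^*,a^*)$ if
necessary. Then $1$ is regular for $b$, so $\Ran b^2$ is closed by
Lemma~\ref{next}. If $2<k$, it follows that $\Ran a^2$ is not closed. Continuing
in this way, we see that $1,\dots,k-1$ are regular for $b$.

Let $a',b'$ be as in Lemma~\ref{descent}. We have $\Ran(a')^j=\Ran a^{j+k}$ and
$N_j(a')=N_{j+k}(a)$ for $j\ge0$, and similarly for $b'$. So $(a',b')$ is
matched at $0$, and one of its members is nilpotent of order $n-k$. The
induction hypothesis and Lemma~\ref{descent} finish the proof.
\end{proof}

\subsection{The criterion and its consequences}

The following theorem covers the situations studied in \cite{AnFo75},
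\cite{Ap76}, and \cite{Fi80}, as well as that of \cite{BL21} when the domain and
the target are the same ideal.

\begin{theorem}\label{main}
Let $a\in\Bc(\Hc)$ and $b\in\Bc(\Kc)$, and let $\Jc$ be any symmetrically normed
ideal, possibly that of all bounded operators. The following conditions are
equivalent:
\begin{enumerate}[{\rm(i)}]
\item The map $x\mapsto ax-xb$ has closed range on $\Jc(\Kc,\Hc)$.
\item The pair $(a,b)$ is matched at every $\lambda\in\CC$, and $a$ and $b$ are
similar to $a_0\oplus a'$ and $b_0\oplus b'$, where $a_0,b_0$ are algebraic and
$(a',b')$ is interlaced.
\item There are $u_n\in\Bc(\Hc)$ and $v_n\in\Bc(\Kc)$ with
$\sum_n\|u_n\|\|v_n\|<\infty$ such that $x=\sum_nu_nyv_n$ solves $ax-xb=y$ for
every $y\in\delta_{a,b}(\Bc(\Kc,\Hc))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Theorem~\ref{local} shows that the pair is matched
everywhere and that Lemma~\ref{summands} applies. The resulting pair $(a',b')$
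is $\Jc$-closed by Remark~\ref{reductions}, hence interlaced by
Theorem~\ref{global}.

(ii)$\Rightarrow$(iii): Up to similarity, $a_0$ and $b_0$ are finite direct sums
of operators of the form scalar plus nilpotent. Being matched passes to pairs of
direct summands. So every pair of summands other than $(a',b')$ is split, by
Proposition~\ref{suff2} after a translation. The pair $(a',b')$ is split by
Proposition~\ref{suff1}. Hence $(a,b)$ is split, which is (iii).

(iii)$\Rightarrow$(i): Put $G(y):=\sum_nu_nyv_n$. Then $\delta_{a,b}G$ is a
bounded idempotent on $\Jc(\Kc,\Hc)$ whose range is $\delta_{a,b}(\Jc)$.
\end{proof}

\begin{corollary}
If $\delta_{a,b}$ has closed range on one symmetrically normed ideal, then both
$\delta_{a,b}$ and $\delta_{b,a}$ have complemented kernel and closed
complemented range on every such ideal $\Jc$. Moreover,
$$\delta_{a,b}(\Bc(\Kc,\Hc))\cap\Jc(\Kc,\Hc)=\delta_{a,b}(\Jc(\Kc,\Hc)).$$
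\end{corollary}

\begin{proof}
Condition (ii) of Theorem~\ref{main} does not involve $\Jc$ and is symmetric in
$a$ and $b$. Now use the idempotents $G\delta_{a,b}$ and $\delta_{a,b}G$, and
the fact that $G$ preserves~$\Jc$.
\end{proof}

The next result applies, for instance, when one of the operators is compact,
quasinilpotent, self-adjoint, or unitary, and the other is arbitrary.

\begin{corollary}\label{thin}
Assume that $\spec(a)\cap\spec(b)$ has empty interior. Then $\delta_{a,b}$ has
closed range if and only if, for every $\lambda\in\CC$, the pair is matched at
$\lambda$ and one of $a-\lambda$ and $b-\lambda$ is of Kato type.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{local}. For sufficiency, by Lemma~\ref{summands} and
Theorem~\ref{main}, it is enough to show that $(a,b)$ is interlaced when in
addition $\spec_\gamma(a)\cap\spec_\gamma(b)=\emptyset$. Use the blocks from the
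proof of Theorem~\ref{global}. By Lemma~\ref{core}, the spectra of $a_r,a_l$ lie
in $\spec(a)$, and similarly for $b$. By the last paragraph of that proof, it
suffices to establish the conclusion of Proposition~\ref{left} for any pair
$(c,c')$ whose left spectra are disjoint and whose spectra meet in a set with
empty interior.

Put $\Sigma:=\spec_l(c)\cap\spec(c')$ and $\Sigma':=\spec(c)\cap\spec_l(c')$. A
common point of the two spectra lies on the boundary of one of them, so
$\spec(c)\cap\spec(c')=\Sigma\cup\Sigma'$. A point of $\Sigma$ is not in
$\spec_l(c')$, hence it is interior to $\spec(c')$. The nearby points of
$\spec(c)$ must then lie in $\partial\spec(c)$, hence in $\Sigma$. So $\Sigma$
is open and closed in $\spec(c)$, and likewise $\Sigma'$ in $\spec(c')$. The
required list consists of the Riesz part of $c$ for $\Sigma$, that of $c'$ for
$\Sigma'$, the remaining part of $c$, and the remaining part of $c'$.
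\end{proof}

\begin{remark}[inner derivations]
For $a=b$, being matched everywhere means that all $(a-\lambda)^k$ have closed
range. In Lemma~\ref{summands} the set $\spec_\gamma(a)$ is then finite. It is
well known that this set contains $\partial\spec(a)$ (see \cite{Mu07}), so
$\spec(a)$ is finite, and Remark~\ref{kato} shows that $a$ is algebraic. Thus
$\delta_{a,a}$ has closed range on $\Jc$ exactly when $a$ is algebraic and all
$(a-\lambda)^k$ have closed range. For $\Jc=\Bc(\Hc)$ this is Apostol's theorem
\cite{Ap76}.
\end{remark}

The two examples below exhibit behavior that does not occur for $a=b$.

\begin{example}
Let $c\in\Bc(\Lc)$ have non-closed range. Define nilpotent operators on $\Lc^2$
and $\Lc^6$ by
$$a(\xi_1,\xi_2):=(0,c\xi_1),\qquad
b(\eta_1,\dots,\eta_6):=(0,\eta_1,\eta_2,0,\eta_4,\eta_5+c\eta_3).$$
The only powers with non-closed range are $a$ and $b^3$. The exponent $1$ is
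regular for $b$, since $\Ker b\subseteq\Ran b$. The exponent $3$ is regular for
$a$, since $a^2=0$. So $\delta_{a,b}$ has closed range, although neither
$\delta_{a,a}$ nor $\delta_{b,b}$ does.
\end{example}

\begin{example}\label{nonlocal}
Let $b=\bigoplus_{n\ge1}b_n$, where $b_n$ is the unilateral weighted shift with
weights $1/n,1,1,\dots$. Let $a$ be $r$ times the unilateral shift, with
$0<r\ne1$. Then $\spec_l(a)=r\TT$ and $\spec_l(b)=\{0\}\cup\TT$. At every point
one of the operators is bounded below, so the conclusions of
Theorem~\ref{local} hold.

For $r>1$, the map $\delta_{a,b}$ is bounded below by Lemma~\ref{DR}. For $r<1$
its range is not closed. Indeed, $\|a^k\|\to0$, whereas
$\|b_n^k\eta\|\ge\|\eta\|/n$ for all $k$. So $da=bd$ forces $d=0$. If the range
were closed, Lemma~\ref{inrange} with $\lambda=0$ would show that $a$ has dense
range, which is false.
\end{example}

We close with a question left open by our method.

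\begin{problem}
The formula in Theorem~\ref{main}(iii) passes to the Calkin algebra, but the
proof of necessity depends on rank-one operators. For which elements $a,b$ of
the Calkin algebra, or of a factor of type $\mathrm{II}$ or $\mathrm{III}$, does
$x\mapsto ax-xb$ have closed range?
\end{problem}

\end{document}
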